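# Brane World Susy Breaking on Calabi–Yau Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the tree-level scalar masses which supersymmetry breaking on one Horava–Witten wall induces on the other. The result holds for any Calabi–Yau threefold, any supersymmetric gauge backgrounds with semisimple holonomy, and any ratio of the wall separation to the Calabi–Yau radius. It is of leading order in the eleven-dimensional Planck length and includes the whole Kaluza–Klein spectrum. The massive Calabi–Yau modes enter at the same order as the zero modes. They destroy sequestering even for a single Kähler modulus, where the zero mode truncation preserves it. On every smooth quintic we find a necessary and sufficient condition for universal masses. We prove that it fails in an explicit anomaly-free model with tensionless walls, at every finite separation and in the weakly coupled heterotic limit.

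## 1 Introduction

When supersymmetry is broken in a hidden sector, the squark and slepton masses are fixed by Planck-suppressed quartic terms in the Kähler potential. It has been proposed that placing the two sectors on different branes gives these terms a sequestered form. The tree-level masses would then vanish, and anomaly mediation would solve the flavor problem [1].

Anisimov, Dine, Graesser and Thomas [2] tested this proposal in string and M-theory and found that it fails. For Horava–Witten theory [3] on a six-torus they obtained

$$m^2_{Q_i}=m_{3/2}^2\,(1,1,-2). \tag{1}$$

Their calculation uses sixteen supersymmetries. They expected non-universal masses on Calabi–Yau spaces too, but noted that the quartic couplings had not been calculated there [4].

The closest later results are those of Paccetti Correia and Schmidt [5], Andrey and Scrucca [6], and Farquet and Scrucca [7]. They give the Kähler potential on a general Calabi–Yau space after truncation to harmonic forms. For $h^{1,1}=1$ it is Witten's no-scale potential [8], which is sequestered, in line with the five-dimensional analysis of [9]. As [6] points out, however, exchange of heavy neutral modes can correct precisely the quartic terms. That work proceeds by assuming such exchange to be absent.

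Here we calculate the brane–brane coupling without the truncation, with three results.

**(A)** The tree-level masses on any Calabi–Yau space are given by the closed formula (8), or equivalently by the mode sum (16). The spectrum (1) is a special case. The structure found in [5–7] is the limit of infinite separation.

**(B)** On a smooth quintic, for an explicit family of hidden bundles and an arbitrary visible bundle, the masses vanish throughout the family if and only if a certain $(1,1)$-form is $\partial\bar\partial$-closed. Otherwise the squared masses take both signs. A similar criterion decides universality. Neither depends on the separation.

**(C)** Every smooth quintic carries an anomaly-free model with tensionless walls whose charged matter violates the universality criterion.

Result (A) is derived in classical supergravity. Results (B) and (C) are mathematical consequences of that formula, and need no explicit knowledge of the Ricci-flat metric.

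Several ingredients are known. Wall-to-wall exchange in flat space was calculated in [10]. The modes of the interval were integrated out in a derivative expansion in [11], and the first-order warped background was found in [12]. The heterotic moduli metric has been written as an integral over the corrected geometry in [13]. What we add is the visible–hidden curvature itself and the proof that it is not of the sequestered form.

Section 2 describes the setting and attaches a $(1,1)$-form to each matter field. Section 3 derives (A) and checks it in three ways. Section 4 proves (B) and (C), and section 5 discusses their scope.

## 2 The Brane World Setting

Spacetime is $\mathbb R^{1,3}\times X\times[0,L]$, where $X$ is a compact Ricci-flat Kähler threefold with Kähler form $\omega$. The visible wall is at $y=0$ and the hidden wall at $y=L$. Primes denote hidden quantities. The action and boundary conditions are [3, 11]

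$$2\kappa^2S=\int_{11}\Big(\mathcal R-\tfrac12|G|^2\Big)-\int_{y=0}|F|^2-\int_{y=L}|F'|^2+\cdots ,$$

$$G|_{y=0}=I+\cdots,\qquad G|_{y=L}=-I'+\cdots,\qquad I\equiv\langle F\wedge F\rangle . \tag{2}$$

The squared norm of a $p$-form includes $1/p!$. The positive invariant form $\langle\,,\rangle$ on $\mathfrak e_8$, which is also used in $|F|^2$, includes a factor of order $\ell_{11}^3$. The dots stand for the Gibbons–Hawking, Chern–Simons and higher curvature terms.

If $X$ has radius $r\gg\ell_{11}$, the product geometry is corrected at relative order

$$\epsilon=\max\big(\ell_{11}^3/r^2L,\ \ell_{11}^3L/r^4\big).$$

We work at leading order in $\epsilon$. Any fixed $L/r$ is allowed, since $r/\ell_{11}$ may be taken large.

On each wall the background is Hermitian Yang–Mills: $F$ has type $(1,1)$ and $\Lambda F=0$, where $\Lambda$ is contraction with $\omega$. We take the holonomy algebra to be semisimple or zero. This excludes $U(1)$ fluxes, which would require a separate treatment of D-terms. For forms on $X$, $\Delta\ge0$ is the Hodge Laplacian and

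$$(u,v)=\frac1{{\rm Vol}\,X}\int_Xu\wedge *v .$$

As in [2], we suppose that the cosmological constant vanishes and that supersymmetry is broken only by the F-term of a hidden field $\Sigma$. This may be a charged field at the origin, or a bundle modulus taken orthogonal to the bulk moduli. In four-dimensional Planck units the soft mass of a visible field $Q$ is [14]

$$m_Q^2=m_{3/2}^2\,(1-3R),\qquad R\equiv R_{Q\bar Q\Sigma\bar\Sigma}. \tag{3}$$

Here both fields are canonically normalized, and $K\supset R\,|Q|^2|\Sigma|^2$ in Kähler normal coordinates. Knowing (3) for every direction $Q$ determines the whole Hermitian mass matrix. The sequestered no-scale form has $R=1/3$.

A massless chiral field $z=q^1+iq^2$ on a wall corresponds to a harmonic $(0,1)$-form $a$ with values in the complexified adjoint bundle:

$$\delta A=za+\bar z\bar a=q^1\alpha_1+q^2\alpha_2,\qquad \alpha_1=a+\bar a,\qquad \alpha_2=J\alpha_1=ia-i\bar a .$$

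Harmonicity says that $D^m\alpha_{rm}=0$ and that each $D\alpha_r$ is a primitive $(1,1)$-form. Define $\phi$ and $c$ by

$$D^mD_m\phi=[\alpha_1^m,\alpha_{2m}]_\perp,\qquad c=\langle\alpha_1\wedge\alpha_2\rangle-2\langle\phi F\rangle , \tag{4}$$

where $\perp$ removes the covariantly constant part. A covariantly constant section commutes with the holonomy algebra. By semisimplicity it is pointwise orthogonal to $F$, so $c$ is unambiguous.

The form $c$ is real and of type $(1,1)$, and $\Lambda c=|\alpha_1|^2$. We set

$$N=(c,\omega),\qquad \hat c=c/N .$$

Since $M_P^2=L\,{\rm Vol}X/\kappa^2$, the canonical field in Planck units is

$$Q=\sqrt{N/2L}\;z . \tag{5}$$

When $z$ is the parameter of a holomorphic family of stable bundles, $c$ measures the variation of the instanton density:

$$\partial_z\partial_{\bar z}I=-i\partial\bar\partial c . \tag{6}$$

To see this, use the Chern connection of the fibrewise Hermite–Einstein metrics on the product of $X$ with the $z$-disc, as in [15]. Its curvature has type $(1,1)$ and can be written

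$$\mathbb F=F+dq^r\wedge\alpha_r+dq^1\wedge dq^2\,\Phi .$$

The Bianchi identity gives $\nabla_rF=D\alpha_r$, so the $\alpha_r$ are the harmonic wave functions. It also gives $D\Phi=\nabla_2\alpha_1-\nabla_1\alpha_2$. Taking the divergence and using $[\nabla_r,D_m]={\rm ad}\,\alpha_{rm}$, we find $D^mD_m\Phi=2[\alpha_1^m,\alpha_{2m}]$. Thus $\Phi=2\phi$, and

$$\langle\mathbb F\wedge\mathbb F\rangle=I+dz\wedge\xi+d\bar z\wedge\bar\xi-i\,dz\wedge d\bar z\wedge c \tag{7}$$

for some $(1,2)$-form $\xi$. This form is closed and of type $(2,2)$. Hence $\partial_zI=\partial\xi$ and $\partial_{\bar z}\xi=-i\bar\partial c$, which is (6).

## 3 Quartic Structure of the Kähler Potential

Introduce the operators

$$\mathcal D=2*i\partial\bar\partial,\qquad \mathcal G=\frac1{\sqrt\Delta\,\sinh(L\sqrt\Delta)} .$$

The first acts on $(1,1)$-forms. The second is defined to vanish on harmonic forms. With $\Pi$ the harmonic projector, result (A) is that at leading order in $\epsilon$

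$$\boxed{\;R=(\Pi\hat c,\Pi\hat c')+L\,(\hat c,\mathcal D\mathcal G\,\hat c'),\qquad m_Q^2=m_{3/2}^2(1-3R).\;} \tag{8}$$

We derive it by matching a low energy scattering amplitude. This avoids having to identify holomorphic coordinates for the bulk moduli.

Let $q^1,q^2$ be massless waves with momenta $p_1,p_2$, and put $k=p_1+p_2$. They scatter from a similar pair of hidden waves. We keep the part of the amplitude which is odd under $p_1\leftrightarrow p_2$. It is carried by the conserved current

$$j=q^1dq^2-q^2dq^1$$

and its hidden counterpart $j'$. Since $k\cdot(p_1-p_2)=0$, Lorentz invariance prevents an odd source on one wall from coupling to an even source on the other.

We begin with the four-dimensional theory, at two derivatives. Exchange of gravitons or scalars between the two pairs is even. No massless vector couples minimally to both pairs. The odd part therefore comes only from the sigma model contact term,

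$$\mathcal L_{\rm odd}=\tfrac12R\,(\bar Q\partial_\mu Q-Q\partial_\mu\bar Q)(\bar\Sigma\partial^\mu\Sigma-\Sigma\partial^\mu\bar\Sigma)=-\frac{NN'}{2L^2}\,R\;j\cdot j' , \tag{9}$$

where we used (5).

In eleven dimensions each coupling of a wall to the bulk costs a factor $\ell_{11}^3$. The leading amplitude thus has one bulk propagator of the product geometry, joining solutions of the Yang–Mills equations on the two walls. Bulk vertices, curvature-squared terms and the deformation of the background all cost further factors. We need the sources $I$ and

$$\tau_{MN}=\langle F_{MP}F_N{}^P\rangle-\tfrac12g_{MN}|F|^2$$

to second order in the $q^r$.

The only odd second-order term in the gauge field is $A_\mu=j_\mu\phi_k$. The equation $D^MF_{M\mu}=0$ becomes

$$(D^mD_m-k^2)\,\phi_k=[\alpha_1^m,\alpha_{2m}].$$

The covariantly constant part of $\phi_k$ is a four-dimensional gauge field. It drops out of both sources, being orthogonal to $F$. The remainder tends to $\phi$ as $k\to0$, and we suppress its dependence on $k$.

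The first-order field strength is $dq^r\wedge\alpha_r+q^rD\alpha_r$. The odd part of its square is

$$-dj\wedge\langle\alpha_1\wedge\alpha_2\rangle+j\wedge d\langle\alpha_1\wedge\alpha_2\rangle .$$

The second-order field adds $2\,d(j\wedge\langle\phi F\rangle)$. Hence

$$I_{\rm odd}=-dj\wedge c+j\wedge dc . \tag{10}$$

Among the components of $\tau$, only $\tau_{\mu m}$ has an odd part. Write the field strength as $f+dx^\mu\wedge b_\mu+\cdots$, with $f$ and $b_\mu$ forms on $X$. The form $b_\mu$ starts at first order, and through that order $f$ is primitive of type $(1,1)$. For such an $f$,

$$f_{mn}b^n=\big(J\Lambda(b\wedge f)\big)_m ,$$

as one checks in a unitary frame which diagonalizes $f$. By (10), the odd part of $2\langle b_\mu\wedge f\rangle$ is $j_\mu dc$. Therefore

$$\tau^{\rm odd}_{\mu m}=\tfrac12\,j_\mu\,(J\Lambda dc)_m . \tag{11}$$

Now put $M^2=k^2+\Delta$ and $\mathcal G_k=(M\sinh ML)^{-1}$. This is the Neumann Green function of $M^2-\partial_y^2$ between the two ends of the interval.

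The source (11) is traceless, and it is conserved by the Yang–Mills equations. It excites only the transverse traceless metric perturbation $h_{\mu m}$. Because $X$ is Ricci-flat, the bulk Lagrangian of this field is $-\frac12h^{\mu m}(M^2-\partial_y^2)h_{\mu m}$. Its coupling to a wall is $2h^{\mu m}\tau_{\mu m}$. Integrating it out gives the cross term $4\tau^{\mu m}\mathcal G_k\tau'_{\mu m}$. Since $J$ is an isometry which commutes with $\Delta$,

$$\frac{2\kappa^2}{{\rm Vol}X}\,\mathcal L_{\rm metric}=j\cdot j'\;(\Lambda dc,\mathcal G_k\Lambda dc') . \tag{12}$$

For the four-form, write $G=G_\parallel+dy\wedge Y$. With ten-dimensional $d$ and $d^\dagger$, the bulk equations give $dY=\partial_yG_\parallel$, $d^\dagger Y=0$ and $\partial_y^2G_\parallel=M^2G_\parallel$. The boundary conditions (2) then fix

$$G_\parallel=\frac{\sinh M(L-y)}{\sinh ML}\,I_{\rm odd}-\frac{\sinh My}{\sinh ML}\,I'_{\rm odd},\qquad Y=M^{-2}d^\dagger\partial_yG_\parallel .$$

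On this solution

$$-\tfrac12\int_{11}|G|^2=-\tfrac12\Big[\int_{10}G_\parallel\cdot M^{-2}\partial_yG_\parallel\Big]_0^L ,$$

whose cross term is $-\int_{10}I_{\rm odd}\cdot\mathcal G_kI'_{\rm odd}$. Inserting (10) and using $\partial\cdot j=0$,

$$\frac{2\kappa^2}{{\rm Vol}X}\,\mathcal L_{G}=-j\cdot j'\,\big[k^2(c,\mathcal G_kc')+(dc,\mathcal G_kdc')\big]. \tag{13}$$

As $k\to0$ we have $k^2\mathcal G_k\to\Pi/L$. The forms $dc$ and $\Lambda dc$ have no harmonic part, so on them $\mathcal G_k\to\mathcal G$. Comparing the sum of (12) and (13) with (9), in units where ${\rm Vol}X/\kappa^2=1/L$, gives

$$NN'R=(\Pi c,\Pi c')+L\big[(dc,\mathcal Gdc')-(\Lambda dc,\mathcal G\Lambda dc')\big]. \tag{14}$$

It remains to simplify the bracket. Decompose a $(2,1)$-form as $\chi=\chi_0+\omega\wedge u$, with $\chi_0$ primitive. In three complex dimensions

$$*\chi_0=i\chi_0,\qquad *(\omega\wedge u)=-i\,\omega\wedge u,\qquad |\omega\wedge u|^2=2|u|^2,\qquad \Lambda\chi=2u .$$

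It follows that $(|\chi|^2-|\Lambda\chi|^2)\,{\rm vol}=-i\chi\wedge\bar\chi$. Take $\chi=\partial c$ and integrate by parts. For every real $(1,1)$-form $c$ this gives

$$(dc,dc)-(\Lambda dc,\Lambda dc)=(c,\mathcal Dc). \tag{15}$$

The operator $\mathcal D$ is symmetric, and $\mathcal G$ commutes with $d$ and $\Lambda$. Polarizing (15) therefore turns (14) into (8).

The content of (8) is clearer in terms of modes. For $E=i\partial\bar\partial$ the Kähler identities give $EE^\dagger E=\frac14\Delta^2E$, so that $\mathcal D^3=\Delta^2\mathcal D$. The image of $\mathcal D$ thus has an orthonormal basis with

$$\Delta\gamma_n=\mu_n^2\gamma_n,\qquad \mathcal D\gamma_n=\sigma_n\mu_n^2\gamma_n,\qquad\sigma_n=\pm1 .$$

If $\Delta\varphi=\mu^2\varphi$ for a function $\varphi$, then

$$\mathcal D(\varphi\omega)=-\mu^2\big(\varphi\omega+2\mu^{-2}i\partial\bar\partial\varphi\big),$$

and the form in parentheses has $\sigma=-1$. A mode orthogonal to all such forms is primitive. It is also coclosed, so $\Lambda d\gamma_n=0$, and (15) gives $\sigma_n=+1$.

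The component of $\Pi\hat c$ along $\omega$ is $\omega/3$, which contributes exactly $1/3$ to $R$. If $\Pi_0$ projects on primitive harmonic forms, we obtain

$$m_Q^2=-3m_{3/2}^2\Big[(\Pi_0\hat c,\Pi_0\hat c')+\sum_n\sigma_n\,\frac{\mu_nL}{\sinh\mu_nL}\,(\hat c,\gamma_n)(\hat c',\gamma_n)\Big]. \tag{16}$$

No power of $\ell_{11}$ multiplies the sum. By Cauchy–Schwarz it converges absolutely and is bounded by $\|\hat c\|\,\|\hat c'\|\,\mu_1L/\sinh\mu_1L$, where $\mu_1$ is the smallest $\mu_n$.

For $L\gg r$ only the first term of (16) survives. It is the current–current term of [5–7], with the current corrected by $-2\langle\phi F\rangle$. For $L\ll r$ every weight tends to one. This limit replaces $\mathcal G_k$ by the ten-dimensional propagator $1/LM^2$, and so gives the tree-level result of the weakly coupled heterotic string at large radius. We refer to it as $L=0$, with $L\mathcal G=\Delta^{-1}$.

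A first check is the torus. There $\hat c=dx^i\wedge dy^i$ for a field polarized along the $i$-th complex direction. So $R=\delta_{ii'}$, and we recover (1).

A second check is $K3\times T^2$. For two hypermultiplets, $c$ and $c'$ are pulled back from $K3$, and the six-form $c\wedge i\partial\bar\partial\mathcal Gc'$ vanishes identically. The massive parts of (12) and (13) cancel, and $R$ is independent of $L$. Eight supersymmetries require this, because the hypermultiplet metric cannot depend on the heterotic dilaton. The cancellation also explains why the massive term is not seen in these simpler backgrounds.

A third check obtains the massive term from warping. For a static hidden background put $\Gamma'=*I'$ and $\gamma=\mathcal G\Gamma'$. Then $\tau'_{\mu\nu}=\frac12\Lambda\Gamma'\,\eta_{\mu\nu}$, and $\tau'_{mn}$ is the Hermitian tensor associated with $\frac12\Gamma'$. The massive part of the resulting metric at the visible wall is $h=2\mathcal G(\tau'-\frac19g\,{\rm tr}\,\tau')$. As in [12], this is

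$$h_{\mu\nu}=\tfrac13\Lambda\gamma\;\eta_{\mu\nu},\qquad \delta\omega=\gamma-\tfrac23\Lambda\gamma\;\omega .$$

Inserted in the visible kinetic term, it changes $N$ by $-(\gamma,\langle\alpha_1\wedge\alpha_2\rangle)$. To remain Hermitian Yang–Mills, the visible connection must also shift by $JD\psi$, with $D^mD_m\psi=\gamma\cdot F$. This is a complexified gauge transformation, under which $\delta\alpha_1=[\alpha_2,\psi]$. By (4) it changes $N$ by $2(\gamma,\langle\phi F\rangle)$. Altogether

$$\delta N=-(c,\mathcal G\Gamma') . \tag{17}$$

Equations (5) and (6) now give $\partial_\Sigma\partial_{\bar\Sigma}\,\delta N/N=L(\hat c,\mathcal D\mathcal G\hat c')$, in agreement with (8). For the massive modes, the two mechanisms discussed in [2], bulk exchange and warping, yield the same term.

## 4 Beyond the Zero Modes

Let $X\subset\mathbb P^4$ be any smooth quintic, with hyperplane class $H$. Then $\Pi_0=0$, and the truncated theory predicts vanishing masses. The sum in (16) has terms of both signs, and we have just seen a case in which they cancel. We will show that they do not cancel here. The method is to use hidden instantons, shrinking onto curves, as probes of $c$.

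Projection from a point $o\notin X$ is a finite flat map $\pi:X\to\mathbb P^3$, with $\pi_*\mathcal O_X=\bigoplus_{n=0}^4\mathcal O(-n)$. Let $E$ be a stable rank two bundle on $\mathbb P^3$ with $c_1=0$. Then

$$H^0(X,\pi^*E)=\bigoplus_{n=0}^4H^0(\mathbb P^3,E(-n))=0 .$$

Since ${\rm Pic}\,X=\mathbb ZH$, the bundle $\pi^*E$ is stable as well.

Let $x_1,\dots,x_4$ be coordinates on $\mathbb P^3$, and view $\Omega^1(1)$ as the kernel of $x:\mathcal O^4\to\mathcal O(1)$. A nonzero skew $4\times4$ matrix $s$, taken up to scale, defines

$$E_s={\rm coker}\big(\mathcal O(-1)\xrightarrow{\ sx\ }\Omega^1(1)\big).$$

These sheaves form a flat family over $\mathbb P^5$. Off the quadric ${\rm Pf}\,s=0$ they are the null correlation bundles. These are stable, with $c_1=0$ and $c_2=1$, and the complement of the quadric is their moduli space [16]. Their pullbacks to the quintic appear in [17].

Write $\mathcal M_o$ for the five-dimensional family of bundles $V=\pi^*E_s$. Letting $o$ vary gives a connected complex manifold $\mathcal M$. The Hermitian Yang–Mills connections depend real-analytically on these parameters, by the analytic implicit function theorem.

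We need the behavior of $I(V)$ near the quadric. Suppose $s_0$ has rank two, say with only $s_{12}=-s_{21}$ nonzero. Let $C=X\cap\{x_1=x_2=0\}$, and assume that $C$ is smooth. Projection of $\mathcal O^4$ on its last two components gives

$$0\to\pi^*E_{s_0}\to\mathcal O_X^2\xrightarrow{(x_3,x_4)}\mathcal O_C(1)\to0 . \tag{18}$$

Every smooth section of $X$ by a plane through $o$ arises in this way.

Greb, Sibley, Toma and Wentworth [18], building on Tian [19], proved the following. Suppose stable bundles on a projective manifold converge in a flat family to a torsion-free slope semistable sheaf $\mathcal E$, with Jordan–Hölder graded sheaf ${\rm Gr}\,\mathcal E$. Then their Hermitian Yang–Mills connections converge to that of $({\rm Gr}\,\mathcal E)^{\vee\vee}$, with bubbling along the codimension two support cycle of $({\rm Gr}\,\mathcal E)^{\vee\vee}/{\rm Gr}\,\mathcal E$. The second Chern forms converge as currents to the form of the limiting connection plus that cycle.

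By (18), $\pi^*E_{s_0}$ is torsion-free and semistable. The limiting bundle is trivial, and the cycle is $C$ with multiplicity one. So

$$I(\pi^*E_s)\longrightarrow-b\,\delta_C\qquad(s\to s_0), \tag{19}$$

where $b>0$ depends only on the normalization of $\langle\,,\rangle$. We use this limit only as a mathematical property of the functions in (8). The physical statements concern smooth bundles.

For a smooth real $(1,1)$-form $\eta$, define a function on $\mathcal M$ by

$$u_\eta(V)=\frac1{{\rm Vol}X}\int_X\eta\wedge I(V).$$

It is bounded, because $|I|\le{\rm const}\,|F|^2$ and $\int|F|^2=-\int I\wedge\omega$ is topological. It has two further properties.

*(i) If $u_\eta$ or $-u_\eta$ is plurisubharmonic on $\mathcal M_o$, then $\int_C\eta$ is the same for all smooth sections $C$ by planes through $o$.*

Any two points of $\mathcal M_o$ lie on a line in $\mathbb P^5$, and this line meets the quadric in at most two points. A bounded subharmonic function on a sphere with finitely many punctures is constant. Thus $u_\eta$ is constant on $\mathcal M_o$, and (19) gives the claim.

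*(ii) If $u_\eta$ or $-u_\eta$ is plurisubharmonic on $\mathcal M$, then $\partial\bar\partial\eta=0$.*

Given two planes with smooth sections, a general third plane has a smooth section and meets each of them at a point off $X$. So by (i), $\int_C\eta$ has the same value on all smooth plane sections. The rest is a version of the classical Cramér–Wold argument for the injectivity of the Radon transform.

Let $Z$ be a smooth hyperplane section of $X$, and regard $\nu=i\partial\bar\partial\eta|_Z$ as a signed measure. Choose an affine chart $\mathbb C^3$ of the hyperplane whose plane at infinity cuts $Z$ in a smooth curve $C_\infty$. For any nonzero linear function $l$ on $\mathbb C^3$, the pencil of curves $C_t=\{l=t\}$ contains $C_\infty$. All but finitely many of its members are therefore smooth. For those, the Poincaré–Lelong formula gives

$$\int_Z\log|l-t|\;\nu=\pi\Big(\int_{C_t}\eta-\int_{C_\infty}\eta\Big)=0 .$$

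Applying the Laplacian in $t$ shows that the push-forward $l_*\nu$ vanishes. Hence $\int e^{i\,{\rm Re}\,l}\,\nu=0$ for every $l$. The Fourier transform of $\nu$ is zero, and so $\nu=0$.

The tangent planes of smooth hyperplane sections are dense among all complex two-planes tangent to $X$. A $(2,2)$-form on a threefold which vanishes on all complex two-planes is zero. This proves (ii).

Now let the hidden background consist of $V'\in\mathcal M$, embedded through an $SU(2)\to E_8$, together with any fixed bundle which commutes with it. Let the goldstino point along a modulus $z'$ of $V'$. The visible bundle is arbitrary, subject to the assumptions of section 2 and anomaly cancellation. We can state the second result precisely.

**(B)** *Fix any $L$ with $0\le L<\infty$, and a visible field $Q$ with form $\hat c$. If $\partial\bar\partial\hat c=0$, the mass (8) vanishes for all $V'$ and all goldstino directions. Otherwise $m_Q^2$ takes both signs as these vary, and it is nonzero outside a proper real-analytic subset. For two visible fields the same alternative holds for $m_{Q_1}^2-m_{Q_2}^2$, with $\hat c_1-\hat c_2$ in place of $\hat c$.*

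In particular, a set of flavors has universal masses throughout the hidden family exactly when $\partial\bar\partial\hat c$ is the same in every flavor direction.

If $\partial\bar\partial\hat c=0$ then $\mathcal D\hat c=0$, and (8) gives $R=1/3$. For the converse, put $\eta=L\mathcal G\hat c$, which is smooth even at $L=0$. Equations (6) and (8) give

$$m_Q^2=\frac{6\,m_{3/2}^2}{N'}\;\partial_{z'}\partial_{\bar z'}u_\eta(V') . \tag{20}$$

In any direction with $N'=0$ we have $c'=0$, so the second derivative vanishes there. If $m_Q^2$ does not take both signs, one of $\pm u_\eta$ is therefore plurisubharmonic. By (ii),

$$0=\partial\bar\partial\eta=L\mathcal G\,\partial\bar\partial\hat c .$$

Since $L\mathcal G$ is injective on exact forms, $\partial\bar\partial\hat c=0$. The statement about the zero set follows from analyticity. The argument is linear in $\hat c$, so it also applies to differences. This proves (B).

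It remains to exhibit charged fields which violate the criterion. Let $W$ be the pullback of a stable rank two bundle on $\mathbb P^3$ with $c_1=0$ and $c_2=3$, such as an instanton bundle of charge three [16]. Use the subalgebra

$$\mathfrak{so}(3)\oplus\mathfrak{so}(4)\oplus\mathfrak{so}(9)\subset\mathfrak{so}(16)\subset\mathfrak e_8 .$$

Place $V\in\mathcal M_o$ in $\mathfrak{so}(3)$, and $W$ in one $\mathfrak{su}(2)$ factor of $\mathfrak{so}(4)$. The complexified vector bundle of $\mathfrak{so}(16)$ is then ${\rm End}_0V\oplus W\oplus W\oplus\mathcal O^9$. The $E_8$ instanton class is half its second Chern class:

$$2c_2(V)+c_2(W)=5H^2=\tfrac12c_2(TX). \tag{21}$$

Use the same construction on the hidden wall, with $V'\in\mathcal M$. By (21) the anomaly cancels without five-branes, and each wall separately has zero net charge and tension.

The adjoint of $\mathfrak{so}(16)$ contains $(\mathbf 3,\mathbf 1,\mathbf 9)$. So there are massless vectors of the unbroken $SO(9)$, with flavor space $H^1(X,{\rm End}_0V)$. This space contains the five-dimensional tangent space of $\mathcal M_o$, because $\mathcal O$ is a direct summand of $\pi_*\mathcal O_X$ and pullback is therefore injective on cohomology.

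**(C)** *For $V$ outside a proper real-analytic subset of $\mathcal M_o$, the following holds for every $L$ with $0\le L<\infty$. The mass matrix (8) of the $SO(9)$ vectors is not proportional to the identity, except on a proper real-analytic set of hidden moduli and goldstino directions.*

First, a charged field pointing along a real unit vector of the $\mathbf 9$ has the same $\hat c$ as the modulus of $V$ with the same wave function. This is clear for $\langle\alpha_1\wedge\alpha_2\rangle$. The term $\langle\phi F\rangle$ involves only the component of $\phi$ in the holonomy algebra. The source for that component is determined by

$$\langle\zeta,[\alpha_1^m,\alpha_{2m}]\rangle=\langle[\zeta,\alpha_1^m],\alpha_{2m}\rangle$$

for $\zeta$ in the holonomy algebra. It depends only on the representation carried by $\alpha_r$, which is the same in the two cases.

By (B), it is now enough to show that for generic $V$ the form $\partial\bar\partial\hat c$ depends on the direction in $T_V\mathcal M_o$. Independence of the direction is a real-analytic condition on $V$. Suppose it holds on all of $\mathcal M_o$.

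Let $\Omega$ be the $(1,1)$-form of the metric $N$ on $\mathcal M_o$. It is closed, being a constant multiple of the fibre integral of the product of (7) with $\omega^2$. Our supposition and (6) imply that, for every $\eta$,

$$i\partial\bar\partial u_\eta=\lambda\,\Omega\qquad\text{on }\mathcal M_o$$

for some function $\lambda$. Then $d\lambda\wedge\Omega=0$. Since $\dim_{\mathbb C}\mathcal M_o>1$, $\lambda$ is constant, and one of $\pm u_\eta$ is plurisubharmonic.

By (i), two distinct smooth sections by planes through $o$ would then satisfy $\int_{C_1}\eta=\int_{C_2}\eta$ for every $\eta$. This fails when $\eta$ is $\omega$ times a bump function supported near a point of $C_1$ and away from $C_2$. The contradiction proves (C).

## 5 Conclusions

At leading order, the visible–hidden coupling of Horava–Witten theory is the pairing (8) of two $(1,1)$-forms, one from each wall. Harmonic forms contribute independently of the separation. Each massive mode contributes with weight $\pm\mu L/\sinh\mu L$.

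The massive term vanishes for the torus and for hypermultiplets on $K3\times T^2$, but it does not vanish in general. It gives non-universal masses on the quintic even when the walls are tensionless. The expectation of [2, 4] is thus confirmed in a case where the five-dimensional theory has neither vector multiplets nor warping. For $L\lesssim r$ these masses carry no small parameter relative to $m_{3/2}$. For $h^{1,1}=1$ and $L\gg r$ they fall exponentially, so sequestering is approached at this order, although corrections of higher order in $\epsilon$ may then be the larger effect.

As in [2], we have assumed a hidden F-term and have not constructed the dynamics which produces it. The exceptional loci in (B) and (C) have measure zero, but such dynamics could select them. The charged fields in (C) are non-chiral. Results (A) and (B) apply to chiral families as they stand, but we have not evaluated $\partial\bar\partial\hat c$ in a chiral model. Strongly warped throats, which can sequester by a different mechanism [20], lie outside the expansion used here.
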